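# The orbit method for solvable connected Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** A connected Hopf algebra $H$ of finite Gelfand–Kirillov dimension over $\mathbb C$ is the quantisation of a unipotent Poisson group $G$. Call $H$ solvable if the Lie algebra dual to $\mathrm{Lie}(G)$ is solvable. We prove that the primitive spectrum of such an $H$ is homeomorphic to the space of symplectic cores of $G$, and that its prime spectrum is homeomorphic to the Poisson prime spectrum of $\mathcal O(G)$. This extends the Dixmier–Mathieu theorem from solvable Lie algebras to a class containing every iterated Hopf Ore extension of derivation type, and hence every twisted unipotent group. The main step is a bicontinuous Dixmier map for Lie algebroids with solvable isotropy over an arbitrary noetherian base.

## 1. Introduction

Let $H$ be a Hopf algebra over $\mathbb C$ of finite Gelfand–Kirillov (GK) dimension which is *connected*, meaning that its coradical is $\mathbb C$. Etingof and Gelaki [EG] showed that $H$ is the quantisation of a unipotent Poisson algebraic group $G$; see §2.2. The dual $\mathfrak a$ of the Lie algebra of $G$ is again a Lie algebra, and we call $H$ *solvable* if $\mathfrak a$ is solvable.

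Two families of examples have been studied closely. If $H=U(\mathfrak a)$ with $\mathfrak a$ solvable, then $G=\mathfrak a^*$. Work of Dixmier, Conze, Duflo and Rentschler gives a continuous bijection from the orbits in $\mathfrak a^*$ of the algebraic adjoint group to the primitive ideals of $H$ [Di, Chapter 6]. Mathieu [Ma] proved that it is a homeomorphism.

If $H={}_J\mathcal O(G)_J$ is a twisted unipotent group, Gelaki [Ge] and Brown and Gelaki [BG] stratified the simple modules by double cosets of the support of $J$. They determined the finite dimensional simple modules and identified certain strata as Weyl algebras. They did not describe the primitive ideals of the other strata, or the inclusions between them.

Goodearl [Go] proposed that the primitive spectrum of a suitable quantised coordinate ring should be homeomorphic to the space of symplectic cores of the corresponding Poisson variety. We prove this for all solvable connected Hopf algebras of finite GK dimension. Such an algebra need not be isomorphic to an enveloping algebra [BGZ].

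### 1.1. Representation theory

For $g\in G$, let $\mathcal P(g)$ be the largest Poisson ideal of $\mathcal O(G)$ vanishing at $g$. The fibres of $g\mapsto\mathcal P(g)$ are the *symplectic cores* of $G$ [BGo].

**Theorem 1.1** (Theorems 6.1, 6.3). *Let $H$ be a solvable connected Hopf algebra of finite GK dimension, with Poisson group $G$.*

1. *There is a homeomorphism $\kappa$ from the space of Poisson prime ideals of $\mathcal O(G)$ onto $\operatorname{Spec}H$.*
2. *The map $g\mapsto\kappa(\mathcal P(g))$ induces a homeomorphism from the space of symplectic cores of $G$, with the quotient of the Zariski topology, onto $\operatorname{Prim}H$.*
3. *Every prime ideal of $H$ is completely prime.*

The construction of $\kappa$ uses an associator and a maximal isotropic ideal of the Drinfeld double. We do not address its dependence on these choices.

### 1.2. Lie algebroids

Theorem 1.1 rests on an extension of Mathieu's theorem which has no Hopf algebra in its statement.

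**Theorem 1.2** (Theorem 3.7). *Let $R$ be a commutative noetherian $\mathbb C$-algebra. Let $A$ be a twisted enveloping algebra of a finitely generated projective Lie–Rinehart algebra over $R$ with solvable isotropy. Let $L\subset A$ consist of the elements of order at most one, with $f\in R$ acting by $x\mapsto\frac12(fx+xf)$. Then $\operatorname{Spec}A$ is homeomorphic to the Poisson prime spectrum of $\operatorname{Sym}_R(L)/(1_L-1)$.*

Mathieu's theorem is an input: it compares primes lying over the same prime of $R$. The new problem is to compare primes lying over different primes of $R$, where the isotropy algebra jumps and varies in moduli. We solve it by compactifying the family of polarisations in a Grassmannian, in the spirit of Beilinson–Bernstein localisation, and applying the Artin–Rees lemma.

To reach Hopf algebras we must also allow degenerating families of Weyl algebras. These are treated in §4 by extracting a square root of the degenerating skew form. In §5 we show that $H$ takes the required form after tensoring with an auxiliary algebra.

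### 1.3. Special cases and examples

In §7 we apply Theorem 1.1 to iterated Hopf Ore extensions of derivation type, and Theorem 1.2 to differential operator rings $R\#U(\mathfrak h)$.

### 1.4. Notation

All algebras and fields contain $\mathbb C$. We write $\operatorname{PSpec}$ for the space of Poisson primes. Given a homomorphism $A\to A'$, we write $I\cap A$ for the preimage of an ideal $I$, and call it the *contraction* of $I$.

Two facts about noetherian algebras are used throughout. The primes minimal over an ideal stable under a derivation are stable [Di, §3.3]. An inclusion-preserving bijection of prime or Poisson prime spectra with inclusion-preserving inverse, called an *order isomorphism*, is a homeomorphism.

## 2. Preliminaries

### 2.1. The Dixmier map

Let $\mathfrak h$ be a finite dimensional solvable Lie algebra over an algebraically closed field. For $f\in\mathfrak h^*$, let $\mathfrak h_f$ be the radical of the form $f([\,,\,])$. A *polarisation* at $f$ is a subalgebra which is a maximal isotropic subspace for this form. Vergne's construction gives one for each flag of ideals [Di, 1.12.10].

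For a subalgebra $\mathfrak h'$ and an $\mathfrak h'$-module $M$, the *twisted induced module* is
$$U(\mathfrak h)\otimes_{U(\mathfrak h')}(M\otimes\theta),\qquad \theta=\tfrac12\operatorname{tr}\operatorname{ad}_{\mathfrak h/\mathfrak h'}.$$
Its annihilator depends only on $I=\operatorname{Ann}M$, and we denote it by $\operatorname{ind}I$. This operation is transitive and commutes with intersections [Di, §§5.1, 5.2]. Inducing the character $f$ from any polarisation gives the same primitive ideal $I(f)$ [Di, §6.1].

**Theorem 2.1** ([Di, Chapter 6], [Ma]). *There is an order isomorphism $\operatorname{Dix}$ from the semiprime Poisson ideals of $\operatorname{Sym}(\mathfrak h)$ onto the semiprime ideals of $U(\mathfrak h)$, with the following property. If $J$ is the largest Poisson ideal vanishing on a subset $Y\subseteq\mathfrak h^*$, then $\operatorname{Dix}(J)=\bigcap_{f\in Y}I(f)$.* ∎

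**Lemma 2.2.** *The map $\operatorname{Dix}$ is defined over every field $C$. It commutes with isomorphisms, and with extension and contraction along field extensions. It matches the ideals stable under any derivation $\partial$ of the pair $(C,\mathfrak h)$.*

*Proof.* For algebraically closed fields $k\subseteq k'$ we have $I(f)\otimes k'=I(f_{k'})$, and the $k$-points of a $k$-variety are dense in its $k'$-points. So $\operatorname{Dix}$ commutes with this extension. Galois descent defines it over $C$, compatibly with all extensions. It then commutes with contraction, since the contraction of $I$ is the largest semiprime ideal whose extension lies in $I$.

Finally, $\exp(\epsilon\partial)$ gives an isomorphism between the scalar extensions of $\mathfrak h$ along two embeddings $C\to C((\epsilon))$, namely $\exp(\epsilon\partial)$ and the inclusion. An ideal is $\partial$-stable exactly when this isomorphism matches its two extensions. ∎

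The next property belongs to the classical theory, and we include a proof.

**Lemma 2.3.** *Over an algebraically closed field, let $\mathfrak h'\subseteq\mathfrak h$ be a subalgebra and $f'\in\mathfrak h'^*$. Then $\operatorname{ind}I(f')=\bigcap I(f)$, where $f$ runs over the extensions of $f'$ to $\mathfrak h$.*

*Proof.* By transitivity we may assume that $\mathfrak h'$ has codimension one. Write $f_t$ for the extensions.

Suppose that the form of some $f_t$ has larger rank than that of $f'$. This then holds for all but finitely many $t$. For these $t$, a polarisation at $f'$ is one at $f_t$, so $\operatorname{ind}I(f')=I(f_t)$. Theorem 2.1 finishes this case.

Otherwise $\mathfrak h_{f_t}$ contains $\mathfrak h'_{f'}$ with codimension one for every $t$. Suppose first that $\mathfrak h'$ is an ideal. A flag of ideals through $\mathfrak h'$ gives polarisations $\mathfrak l'\subset\mathfrak l$ at $f'$ and $f_t$, independent of $t$. The module induced from $\mathfrak l'$ to $\mathfrak l$ is a polynomial ring in one variable, and its annihilator is the intersection of the kernels of the characters $f_t|_{\mathfrak l}$. Now induce to $\mathfrak h$.

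If $\mathfrak h'$ is not an ideal, let $\mathfrak h''$ be the kernel of its action on $\mathfrak h/\mathfrak h'$. This is an ideal of codimension two in $\mathfrak h$. Put $f''=f'|_{\mathfrak h''}$. Since $\mathfrak h'_{f'}$ kills $f_1-f_0$, it lies in $\mathfrak h''$, and so $I(f')=\operatorname{ind}I(f'')$. Apply the cases already proved to the chain of ideals $\mathfrak h''\subset\mathfrak h''+[\mathfrak h,\mathfrak h]\subset\mathfrak h$. This gives $\operatorname{ind}I(f')=\bigcap I(f)$, over the plane of all extensions of $f''$.

The algebra $\mathfrak h''_{f''}$ preserves this plane and does not fix $f'$. So it moves the line $\{f_t\}$ off itself, and a Poisson ideal vanishing on the line vanishes on the plane. Apply Theorem 2.1. ∎

### 2.2. Quantisation of unipotent Poisson groups

Let $G$ be a unipotent Poisson algebraic group with Lie algebra $\mathfrak g$. Put $\mathfrak a=\mathfrak g^*$, and let $\mathfrak d=\mathfrak g\oplus\mathfrak a$ be the double. For dual bases $e_a\in\mathfrak g$ and $e^a\in\mathfrak a$, put $t=\sum(e_a\otimes e^a+e^a\otimes e_a)$.

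The Lie algebra $\mathfrak d$ acts on $N:=\mathcal O(G)$ by derivations. Here $\mathfrak g$ acts by left invariant vector fields, and the stabiliser of $g$ is $\mathfrak a_g=\operatorname{Ad}_g^{-1}\mathfrak a$. Up to sign, the Poisson bracket is $\{x,y\}=\sum(e_ax)(e^ay)$. Thus the Poisson ideals are the $\mathfrak a$-stable ideals.

Let $\mathcal C$ be the category of $\mathfrak d$-modules on which $\mathfrak g$ acts locally nilpotently. Each has a *socle filtration*, whose $p$th term is the annihilator of all products of $p+1$ elements of $\mathfrak g$. Let $\mathfrak g^k$ be the lower central series, with $\mathfrak g^1=\mathfrak g$. Then $\mathfrak g^k$ lowers the socle filtration by $k$. Since $(\operatorname{ad}\mathfrak g)^k(\mathfrak g^{k+1})^\perp\subseteq\mathfrak g$, the space $(\mathfrak g^{k+1})^\perp$ raises it by at most $k-1$. So $t$ lowers the socle filtration on tensor products.

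Hence, for a Drinfeld associator $\Phi$, the formulae $c=\mathrm{flip}\circ e^{t/2}$ and $\Phi(t_{12},t_{23})$ make $\mathcal C$ a braided category. The operator $t$ kills tensor products of $G$-invariant vectors. So if $E$ is an algebra in $\mathcal C$, then $E^G$ is an ordinary associative algebra.

Since the stabilisers $\mathfrak a_g$ are Lagrangian, the multiplication $m$ of $N$ satisfies $m\circ t=0$. Therefore $N$ is a commutative algebra in $\mathcal C$.

**Theorem 2.4** ([EG, Theorem 4.2], [EK]). *Let $H$ be a connected Hopf algebra of finite GK dimension. There is a unipotent Poisson algebraic group $G$, depending functorially on $H$, such that $H\cong(N\otimes N)^G$ as algebras. Here $N\otimes N$ is the braided tensor product algebra in $\mathcal C$.* ∎

The theorem of [EG] identifies $H$ with the Etingof–Kazhdan quantisation, at $\hbar=1$, of a prounipotent Poisson group. It does so by invertible universal formulae which preserve the coradical filtration. This gives functoriality and $\operatorname{gr}H=\operatorname{gr}\mathcal O(G)$, a polynomial ring in finitely many variables by [Zh]. The Etingof–Kazhdan product is that of $F(N)$, for the tensor functor $F(-)=(N\otimes-)^G$; see also [Se], [Br], [PS].

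## 3. The Dixmier map for weighted Poisson algebras: the linear case

### 3.1. Weighted Poisson algebras

**Definition 3.1.** A *weighted Poisson algebra* is a Poisson algebra $S$ with an exhaustive algebra filtration $R=S_0\subseteq S_1\subseteq\cdots$ such that:

- $\{S_p,S_q\}\subseteq S_{p+q-2}$, and the *base* $R$ is noetherian;
- the $R$-modules $W=S_1/S_0$ and $B=S_2/S_1^2$ are finitely generated projective;
- $\operatorname{gr}S\cong\operatorname{Sym}_R(W\oplus B)$, with $W$ in degree 1 and $B$ in degree 2.

It is *linear* if $W=0$. Its *quantisation* $U(S)$ is the algebra with product $*$ generated by the vector space $S_2$, with the same unit, subject to
$$x*y-y*x=\{x,y\}\quad(x,y\in S_2),\qquad x\circ y=xy\quad(x\in S_p,\ y\in S_q,\ p+q\le2).$$
Here $x\circ y=\frac12(x*y+y*x)$.

The ring $\operatorname{gr}U(S)$ is a quotient of $\operatorname{gr}S$, so $U(S)$ is noetherian. A *morphism*, meaning a filtered Poisson homomorphism, induces a homomorphism of quantisations.

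In the linear case put $L=S_2$. With the module structure $f*x=fx+\frac12\{f,x\}$, this is a Lie–Rinehart algebra extending $B$ by $R$, and $U(S)$ is the associated twisted enveloping algebra. So $\operatorname{gr}U(S)=\operatorname{gr}S$ by the PBW theorem [Ri]. Every algebra in Theorem 1.2 arises in this way.

In general, $B$ is a Lie algebra acting on $R$ by derivations, and the action is $R$-linear in $B$. We call an ideal or ring *stable* if it is preserved by $B$. Suppose the action extends, still $R$-linearly in $B$, to a commutative noetherian $R$-algebra $R'$. Then the *base change* $S_{R'}=R'\otimes_RS$ is a weighted Poisson algebra, and $U(S_{R'})=U(S)R'$. Quotients by stable ideals and localisations are examples, and they induce the corresponding quotients and Ore localisations of $U(S)$.

Every prime of $U(S)$, and every Poisson prime of $S$, lies over a stable prime $\mathfrak q$ of $R$. If $C$ is the residue field of $\mathfrak q$, those lying over $\mathfrak q$ correspond by contraction to the primes of $U(S_C)$, respectively the Poisson primes of $S_C$.

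The *isotropy* at $\mathfrak q$ is the kernel of the action of $C\otimes_RB$ on $C$. It is a Lie algebra over $C$. We call $S$ *solvable* if all these Lie algebras are solvable. Base change preserves solvability, since it replaces each isotropy algebra by a subalgebra of a scalar extension.

### 3.2. Definition of the map

For the rest of §3, except in Lemma 3.6, $S$ is linear and solvable. We use the reduction to isotropy familiar from the theory of enveloping rings [Pa].

Suppose that $R=C$ is a field. Let $\mathfrak h\subseteq L$ be the centraliser of $C$, a solvable Lie algebra over $C$. Choose $\partial_1,\dots,\partial_d\in L$ forming a basis modulo $\mathfrak h$, and $y_j\in C$, with $\{\partial_i,y_j\}=\delta_{ij}$. Then
$$U(S)=\bigoplus_\alpha \bar U\partial^\alpha,\qquad S=\bigoplus_\alpha\bar S\partial^\alpha,$$
where $\bar U=U(\mathfrak h)/(1_L-1)$ and $\bar S=\operatorname{Sym}(\mathfrak h)/(1_L-1)$.

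Commutation with $y_j$ differentiates these expansions with respect to $\partial_j$. So every ideal of $U(S)$, and every Poisson ideal of $S$, is generated by its contraction to $\bar U$ or $\bar S$. The contractions which occur are exactly the $L$-stable ideals, and primes correspond to primes. By Lemma 2.2, $\operatorname{Dix}$ therefore induces an order isomorphism $\operatorname{PSpec}S\to\operatorname{Spec}U(S)$.

For general $R$, apply this over each residue field. We obtain a bijection
$$\kappa:\operatorname{PSpec}S\to\operatorname{Spec}U(S),$$
which is an order isomorphism between the primes lying over any given $\mathfrak q$.

### 3.3. Functoriality

**Definition 3.2.** A *model* is a linear weighted Poisson algebra $D$ whose base is a field and whose isotropy is zero.

By PBW, both $D$ and $U(D)$ are then domains.

**Proposition 3.3.** *Let $\phi:S\to D$ be a morphism to a model. Then $\kappa(\ker\phi)=\ker U(\phi)$.*

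*Proof.* We may assume that $R=C$ is a field. It suffices to compare the contractions of the two kernels to $\operatorname{Sym}(\mathfrak h)$ and $U(\mathfrak h)$.

Let $K$ be the base of $D$, and let $\mathfrak h'\subseteq\mathfrak h_K=K\otimes_C\mathfrak h$ be the kernel of the action on $K$. As $D$ is a model, $\phi$ maps $\mathfrak h'$ into $K$, by a character $\chi$. The Poisson kernel consists of the polynomials over $C$ vanishing on $\chi+\mathfrak h'^\perp$.

Let $\xi=\sum c_i\otimes x_i\in\mathfrak h'$ and $x\in\mathfrak h$. The commutator of the derivations $x$ and $\xi$ of $K$ is zero, so
$$\sum c_i[x_i,x]\equiv\sum x(c_i)x_i\pmod{\mathfrak h'}.$$
The right side, extended $K$-linearly in $x$, vanishes on $\mathfrak h'$. Taking traces gives $\operatorname{tr}\operatorname{ad}_{\mathfrak h_K/\mathfrak h'}\xi=\sum x_i(c_i)$. Hence, in $U(D)$,
$$\sum\phi(x_i)*c_i=\chi(\xi)+\tfrac12\sum x_i(c_i)=\chi(\xi)+\theta(\xi).$$

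Let $\mathfrak h$ act on $U(D)$ by left multiplication, and $K$ by right multiplication. By the last formula and PBW, the $U(\mathfrak h_K)$-submodule generated by $1$ is the twisted induced module of $\chi$. So the kernel in $U(\mathfrak h)$ is the contraction of $\operatorname{ind}(\ker\chi)$. Lemmas 2.2 and 2.3 and Theorem 2.1 complete the proof. ∎

**Lemma 3.4.** *Let $\mathfrak p\in\operatorname{PSpec}S$ with $\mathfrak p\cap R=0$. There are a base change to a field $K\supseteq R$, a stable subspace $\mathfrak l\subseteq K\otimes_RL$ containing $1$, and a linear form $\chi$ on $\mathfrak l$, such that*
$$D=S_K/(\eta-\chi(\eta)\mid\eta\in\mathfrak l)$$
*is a model and $\mathfrak p=\ker(S\to D)$.*

*Proof.* We may replace $R$ by its fraction field $C$. Let $\mathfrak p_0\subset\operatorname{Sym}(\mathfrak h)$ be the stable prime corresponding to $\mathfrak p$, and let $f$ be the generic point of its zero set.

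The polarisations at $f$ form a nonempty closed subvariety of a Grassmannian over $C(f)$. The Lie algebra $L$ acts on $C(f)$ and on this subvariety. So it acts on the function field of an irreducible component. This action is $C$-linear in $L$, because the adjoint action of $L$ on $\mathfrak h$ is. The generic point of the component is a polarisation $\mathfrak l$, and for $x\in L$ and $\eta\in\mathfrak l$,
$$\{x,\eta\}\in\mathfrak l,\qquad x(f(\eta))=f(\{x,\eta\}).\tag{3.1}$$

Let $K$ be the field of definition over $C$ of $\mathfrak l$ and $\chi=f|_{\mathfrak l}$. By (3.1), $K$ is stable and the ideal defining $D$ is Poisson. Also by (3.1), an element $\xi\in\mathfrak h_K$ acts trivially on $K$ exactly when its $K$-linear adjoint action preserves $\mathfrak l$ and kills $\chi$. As $\mathfrak l$ is a polarisation, this happens exactly when $\xi\in\mathfrak l$. So $D$ is a model.

The kernel of $\operatorname{Sym}(\mathfrak h)\to D$ consists of the polynomials vanishing on $f+\mathfrak l^\perp$, and so lies in $\mathfrak p_0$. Conversely, $\mathfrak l$ preserves $f+\mathfrak l^\perp$ and $\mathfrak l\cdot f=\mathfrak l^\perp$. So the Poisson ideal $\mathfrak p_0$ vanishes on all of $f+\mathfrak l^\perp$. ∎

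**Corollary 3.5.** *The map $\kappa$ commutes with contraction along every morphism of solvable linear weighted Poisson algebras. Every prime of $U(S)$ is completely prime.*

*Proof.* By Lemma 3.4, every Poisson prime is the kernel of a morphism to a model. Apply Proposition 3.3 to this morphism and to its composite with the given one. ∎

### 3.4. Specialisation

The next lemma is also needed in §4, so we allow $W\ne0$. Suppose that a bijection $\kappa$ is given for $S$ and all its base changes, and that:

- **(a)** $\kappa$ commutes with contraction along base changes;
- **(b)** $\kappa$ is an order isomorphism between the primes lying over any given stable prime of the base.

Call $\mathfrak p\in\operatorname{PSpec}S$ *tight* if, for every Poisson prime $\mathfrak p'$,
$$\mathfrak p\subseteq\mathfrak p'\iff\kappa(\mathfrak p)\subseteq\kappa(\mathfrak p').$$
Tightness can be checked after factoring out $\mathfrak p\cap R$, and locally on $R$.

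**Lemma 3.6.** *Assume (a) and (b). Let $S_K$ be a base change to a field $K\supseteq R$. Let $s_0,\dots,s_r\in K^\times$ be such that each ring $R_i=R[s_0/s_i,\dots,s_r/s_i]$ is stable. Let $\mathfrak p_K\in\operatorname{PSpec}S_K$ have contractions $\mathfrak p_i$ to $S_{R_i}$ and $\mathfrak p$ to $S$. If every $\mathfrak p_i$ is tight, then $\mathfrak p$ is tight.*

*Proof.* Let $A$ and $A_i$ be the images of $U(S)$ and $U(S_{R_i})$ in $U(S_K)/\kappa(\mathfrak p_K)$. Let $Q$ be a prime of $A$ lying over $\mathfrak q\subset R$. We claim:

> For some $i$ there is a prime $Q_i$ of $A_i$ containing $\mathfrak q$, with $Q_i\cap A\subseteq Q$.

Let $J$ be the intersection, over all $i$, of the contractions to $A$ of the finitely many primes of $A_i$ minimal over $\mathfrak qA_i$. It suffices to show that $J\subseteq Q$. Choose $a$ with $J^a\subseteq\mathfrak qA_i$ for all $i$.

Let $M_n$ be the left $A$-module generated by the monomials of degree $n$ in the $s_j$. Then $A_i=\bigcup_nM_ns_i^{-n}$. So if $b$ is one of finitely many generators of the left ideal $J^a$, we have $bs_i^n\in\mathfrak qM_n$ for all $i$ and large $n$. Every monomial of large degree is divisible by a high power of some $s_i$. Hence $M=M_n$ satisfies $J^aM\subseteq\mathfrak qM$ for large $n$.

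Since $\mathfrak qA=A\mathfrak q$ and $\mathfrak q$ commutes with the $s_j$, we have $\mathfrak qM=M\mathfrak q$. Iterating gives $J^{ak}M\subseteq\mathfrak q^kM$ for all $k$.

The Rees ring $\bigoplus\mathfrak q^kA$ is noetherian, being a quotient of the quantisation of the base change to $\bigoplus\mathfrak q^k$. So the Artin–Rees lemma applies to the submodule $As_0^n$ of $M$. For large $k$,
$$J^{ak}s_0^n\subseteq\mathfrak q^kM\cap As_0^n\subseteq\mathfrak qAs_0^n.$$
Thus $J^{ak}\subseteq\mathfrak qA\subseteq Q$, proving the claim. The same argument proves the claim for the Poisson algebras and their Poisson primes.

Now suppose $\kappa(\mathfrak p)\subseteq\kappa(\mathfrak p')$, and put $\mathfrak q=\mathfrak p'\cap R$. The claim gives a Poisson prime $\mathfrak p_i'$ containing $\mathfrak q$, with
$$\kappa(\mathfrak p_i)\subseteq\kappa(\mathfrak p_i'),\qquad \kappa(\mathfrak p_i'\cap S)\subseteq\kappa(\mathfrak p').$$
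The first inclusion gives $\mathfrak p_i\subseteq\mathfrak p_i'$, by tightness. In the second, both primes lie over $\mathfrak q$, so $\mathfrak p_i'\cap S\subseteq\mathfrak p'$ by (b). Hence $\mathfrak p\subseteq\mathfrak p'$. The converse follows in the same way from the Poisson version of the claim. ∎

**Theorem 3.7.** *If $S$ is linear and solvable, then $\kappa:\operatorname{PSpec}S\to\operatorname{Spec}U(S)$ is a homeomorphism.*

*Proof.* Conditions (a) and (b) hold by Corollary 3.5 and §3.2. We show that every $\mathfrak p$ is tight, and may assume that $\mathfrak p\cap R=0$. Take $K,\mathfrak l,\chi,D$ from Lemma 3.4, and put $d=\dim\mathfrak l$.

Let $\nu$ span $\bigwedge^d\mathfrak l$. Let the $s_j$ be the nonzero values on $\nu$ of a finite generating set of $\bigwedge^d\operatorname{Hom}_R(L,R)$. Since $\mathfrak l$ is stable, for each $x\in L$ there is $\lambda\in K$ with $x(s_j)\in\lambda s_j+\sum_kRs_k$ for all $j$. So the rings $R_i$ are stable. They are the coordinate rings of the Plücker charts on the closure of $\mathfrak l$ in the Grassmannian of $L$.

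By Lemma 3.6 we may replace $R$ by $R_i$. Then $\mathfrak l_R=\mathfrak l\cap L$ is a direct summand of $L$ which spans $\mathfrak l$. The ring $R^+=R[\chi(\mathfrak l_R)]\subseteq K$ is stable by (3.1). Put
$$S^+=S_{R^+}/(\eta-\chi(\eta)\mid\eta\in\mathfrak l_R).$$
This is a solvable linear weighted Poisson algebra, with $B^+=R^+\otimes_R(L/\mathfrak l_R)$ projective. By PBW, $S^+\subseteq D$ and $U(S^+)\subseteq U(D)$.

The maps $S\to S^+$ and $U(S)\to U(S^+)$ are surjective, because $R^+$ is generated by images of elements of $L$. Their kernels are $\mathfrak p$ and, by Proposition 3.3, $\kappa(\mathfrak p)$. So the primes containing $\mathfrak p$ and $\kappa(\mathfrak p)$ are the contractions of those of $S^+$ and $U(S^+)$. These correspond under $\kappa$ by Corollary 3.5. ∎

## 4. The Dixmier map for weighted Poisson algebras: the general case

Throughout this section $S$ is a solvable weighted Poisson algebra. The bracket induces a skew form $\omega:W\times W\to R$, invariant under $S_2$.

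### 4.1. Splittings

Let $V$ be a symplectic vector space over $\mathbb C$, with Weyl algebra $A(V)$. Then $\tilde S=S\otimes\operatorname{Sym}V$ is weighted, with $V$ in degree 1, and $U(\tilde S)=U(S)\otimes A(V)$. Contraction identifies the Poisson ideals of $\tilde S$ with those of $S$, and the ideals of $U(\tilde S)$ with those of $U(S)$.

**Definition 4.1.** A *splitting* of $S$ consists of $V$ and $R$-linear maps
$$\mu:W\to R\otimes V,\qquad q:S_2/S_1\to R\otimes\operatorname{Sym}^2V,$$
satisfying the following conditions. Write $v'=v+\mu(v)$ and $x''=x+q(x)$. For $v,w\in S_1$ and $x,y\in S_2$, we require
$$\{v',w'\}=0,\quad\{x'',v'\}=\{x,v\}',\quad\{x'',y''\}=\{x,y\}'',\quad q(vw)=-\mu(v)\mu(w).$$
We also require that $\ker\mu$ is the radical of $\omega$ over the residue field of each stable prime.

Splittings are preserved by base change.

**Lemma 4.2.** *Let $R$ be a domain. Suppose that $W$ has a basis consisting of elements $e_1,e_1^*,\dots,e_r,e_r^*$ and elements of the radical, whose only nonzero pairings are $\omega(e_i,e_i^*)=s_i^2$. Suppose also that $s_1\mid s_2\mid\cdots\mid s_r$ and that each ideal $Rs_i$ is stable. Then $S$ has a splitting. In particular, this holds if $R$ is a field.*

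*Proof.* Let $C=\operatorname{Frac}R$. The lattice $W'$ spanned by the $e_i/s_i$ and $e_i^*/s_i$ in $(C\otimes W)/\mathrm{rad}$ is self-dual. We check that it is preserved by each $x\in S_2$.

Let $e\in\{e_i,e_i^*\}$ and $\tilde e\in\{e_j,e_j^*\}$. If $j\ge i$, then $\omega(xe,\tilde e)\in Rs_j^2$. If $j<i$, then $\omega(xe,\tilde e)=-\omega(e,x\tilde e)\in Rs_i^2$. In both cases it lies in $Rs_is_j$. Together with $x(s_i)\in Rs_i$, this shows that $xW'\subseteq W'$.

Identify $(W',-\omega)$ with $R\otimes V$, and let $\mu$ be the natural map. Then $\{v',w'\}=0$, and the condition on $\ker\mu$ holds.

The action of $x$ on $R\otimes V$ respects the symplectic form. So it differs from differentiation of coefficients by $\{q(x),-\}$, for a unique $q(x)\in R\otimes\operatorname{Sym}^2V$. This gives the second identity. That identity determines $q(x)$, because $\mu(W)$ spans $C\otimes V$. The remaining identities, and the $R$-linearity of $q$, follow from this uniqueness. ∎

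Given a splitting, put
$$\ell=\{v'\mid v\in S_1\},\qquad R^\sharp=R[\ell],\qquad\mathcal L=\ell\tilde S_1+\{x''\mid x\in S_2\}.$$
Let $S^\sharp$ be the Poisson algebra $\tilde S$, refiltered with $R^\sharp$ in degree 0 and $\mathcal L$ in degree 2.

**Lemma 4.3.** *The algebra $S^\sharp$ is a solvable linear weighted Poisson algebra, and $U(S^\sharp)=U(S)\otimes A(V)$.*

*Proof.* The space $\mathcal L$ is a Lie algebra which contains $\tilde S_1$ and normalises $\ell$. Since $(vw)''=v'w-\mu(v)w'$, we have
$$\mathcal L\cap\tilde S_1^2=\ell\tilde S_1,\qquad\mathcal L+\tilde S_1^2=\tilde S_2.$$
Locally on $R$, the ring $\tilde S$ is polynomial over $R^\sharp$ in a basis of $V$ and the elements $x''$, for $x$ lifting a basis of $B$. So $S^\sharp$ is linear and weighted. Each of its isotropy algebras maps to a scalar extension of an isotropy algebra of $S$. The kernel lies in the span of $V$ and is abelian. So $S^\sharp$ is solvable.

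In $U(\tilde S)$, the elements of $\mathcal L$ normalise the commutative algebra $R^\sharp$, on which they act by the Poisson bracket. Also $y\circ w=yw$ for $y\in\ell$ and $w\in\tilde S_1$. So $fz\mapsto f\circ z$, for $f\in R^\sharp$ and $z\in\mathcal L$, defines a homomorphism $U(S^\sharp)\to U(\tilde S)$.

For the inverse, map $\tilde S_2$ to $U(S^\sharp)$ by the identity on $\mathcal L$ and by $vw\mapsto v\circ w$ on $\tilde S_1^2$. These rules agree on $\ell\tilde S_1$. They respect the relations of $U(\tilde S)$, by the identity $[z,v\circ w]=[z,v]\circ w+v\circ[z,w]$. The two homomorphisms are mutually inverse on generators. ∎

By Theorem 3.7, each splitting gives a homeomorphism $\kappa_\mu:\operatorname{PSpec}S\to\operatorname{Spec}U(S)$. By Corollary 3.5, it commutes with base change.

**Lemma 4.4.** *If $R=C$ is a field, then $\kappa_\mu$ is independent of the splitting.*

*Proof.* Let $S^0$ be the weighted Poisson subalgebra centralising $C$. The argument of §3.2 shows that ideals of $U(S)$ are determined by their contractions to $U(S^0)$. A splitting of $S$ restricts to one of $S^0$, and $(S^0)^\sharp\to S^\sharp$ is a morphism. By Corollary 3.5 we may therefore assume that $C$ is central. By base change we may also assume that $C$ is algebraically closed. Now $B$ is a solvable Lie algebra over $C$.

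The subspace $\mu(W)$ is nondegenerate and invariant. After a $C$-linear symplectic change of coordinates,
$$V=V_1\oplus V_2,\qquad\mu(W)=C\otimes V_1,\qquad q=q_1+q_2.$$
Here $(V_1,\mu,q_1)$ is a splitting, unique up to isomorphism; let $S^\flat$ be its linear algebra. The map $q_2$ is a symplectic representation of $B$. By Lie's theorem it preserves a Lagrangian subspace, which we may take to be $C\otimes\ell_2$ with $\ell_2\subset V_2$. So $q_2(B)\subseteq C\otimes\ell_2V_2$.

Filter $S^\flat\otimes\operatorname{Sym}V_2$ by placing $\ell_2$ in degree 0 and $V_2$ in degree 2. The result is linear and solvable, with quantisation $U(S)\otimes A(V)$. It receives morphisms from $S^\flat$ and from $S^\sharp$, and the second induces the identity of $U(S)\otimes A(V)$. By Corollary 3.5, the two splittings give the same map. ∎

### 4.2. Bicontinuity

For general $R$, define $\kappa$ on the primes over $\mathfrak q$ by using any splitting over the residue field of $\mathfrak q$. Conditions (a) and (b) of §3.4 hold. If $S$ has a splitting over $R$, then $\kappa=\kappa_\mu$ by Lemma 4.4.

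**Theorem 4.5.** *Let $S$ be a solvable weighted Poisson algebra.*

1. *The map $\kappa:\operatorname{PSpec}S\to\operatorname{Spec}U(S)$ is a homeomorphism.*
2. *Every prime of $U(S)$ is completely prime.*
3. *If $z\in S_1$ is Poisson central, then $z\in\mathfrak p$ if and only if $z\in\kappa(\mathfrak p)$.*

*Proof.* Part (2) follows from Corollary 3.5 and Lemma 4.3. For (3), over each residue field we have $\mu(z)=0$, so $z\in R^\sharp$. The linear map $\kappa$ preserves contractions to the base.

For (1) we show that $\mathfrak p$ is tight. We may assume that $R$ is a domain and $\mathfrak p\cap R=0$. Let $2r$ be the generic rank of $\omega$. For $k\le r$, the Pfaffian ideal $I_k=\omega^{\wedge k}(\bigwedge^{2k}W)$ is nonzero and stable. Apply Lemma 3.6 to nonzero generators of $I_1\cdots I_r$, and then localise. This reduces us to the case where $R$ is local and every $I_k$ is principal.

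Now some entry of the matrix of $\omega$ divides all the others, so we can split off a plane. Repeating this gives a basis with $\omega(e_i,e_i^*)=d_i$, where $d_1\mid\cdots\mid d_r$ and $I_k=Rd_1\cdots d_k$. In particular, each $Rd_i$ is stable.

Put $d_0=1$. Let $K$ be obtained from $\operatorname{Frac}R$ by adjoining the elements $t_i=\sqrt{d_i/d_{i-1}}$. The action of $B$ extends to $K$, and $x(t_i)\in Rt_i$. A minimal prime over $\mathfrak pS_K$ is Poisson and contracts to $\mathfrak p$.

Apply Lemma 3.6 to the square-free monomials in the $t_i$. Each of the resulting rings contains $t_i$ or $t_i^{-1}$, and hence contains $t_i$, for every $i$. So Lemma 4.2 applies over it, with $s_i=t_1\cdots t_i$. Over such a ring $\kappa=\kappa_\mu$ is a homeomorphism, and every prime is tight. ∎

## 5. Structure of connected Hopf algebras

Keep the notation of §2.2, with $H=(N\otimes N)^G$.

### 5.1. An isotropic ideal

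Fix an ideal $\mathfrak i$ of $\mathfrak d$ which is maximal among isotropic ideals, and put $\mathfrak n=\mathfrak i^\perp$.

**Lemma 5.1.** *We have $[\mathfrak n,\mathfrak i]=0$ and $[\mathfrak n,\mathfrak n]\subseteq\mathfrak i$.*

*Proof.* The first statement follows from invariance of the form.

By maximality, $\mathfrak n/\mathfrak i$ has no nonzero isotropic $\mathfrak d$-submodule. So all its submodules are nondegenerate, and it is a semisimple $\mathfrak d$-module. Hence it is a reductive Lie algebra $\mathfrak z\oplus\mathfrak s$, with $\mathfrak z$ central and $\mathfrak s$ semisimple.

The algebra $\mathfrak g$ acts nilpotently on $\mathfrak g$ and on $\mathfrak d/\mathfrak g\cong\mathfrak g^*$. So the image of $\mathfrak g\cap\mathfrak n$ in $\mathfrak n/\mathfrak i$ is a Lagrangian subalgebra of ad-nilpotent elements. It lies in $\mathfrak z\oplus\mathfrak s_+$, where $\mathfrak s_+$ is the nilradical of a Borel subalgebra of $\mathfrak s$. Being Lagrangian, it contains $(\mathfrak z\oplus\mathfrak s_+)^\perp$, which is that Borel subalgebra. Thus $\mathfrak s=0$. ∎

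It follows that $\mathfrak m=\mathfrak g+\mathfrak n$ acts nilpotently on $\mathfrak d$. Let $M$ be the unipotent group with Lie algebra $\mathfrak m$, and put $\bar M=M/\exp\mathfrak i$. The $G$-orbit of the base point in $\exp(\mathfrak a\cap\mathfrak m)\backslash M$ is open and closed. So, as $\mathfrak m$-modules,
$$N=\mathcal O\big(\exp(\mathfrak a\cap\mathfrak m)\backslash M\big).$$

Let $Z$ be the algebra of linear forms on $U(\mathfrak d/\mathfrak i)$ which are locally nilpotent for $\mathfrak m$, under the action $(\xi z)(u)=z(u\xi)$. The Lie algebra $\mathfrak d$ acts on $Z$ by derivations. By PBW, $Z=\Lambda\otimes\mathcal O(\bar M)$, where $\Lambda$ is a power series ring in $\dim\mathfrak d/\mathfrak m$ variables and $M$ acts by right translation on the second factor.

Give $\mathfrak n$ weight 1 and $\mathfrak i$ weight 2. Filter $N$ and $Z$ by letting the $p$th term be the annihilator of all products of total weight greater than $p$. These are algebra filtrations by $\mathfrak d$-submodules. Since
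$$t\in\mathfrak i\otimes\mathfrak d+\mathfrak n\otimes\mathfrak n+\mathfrak d\otimes\mathfrak i,\tag{5.1}$$
the operator $t$ lowers the tensor product filtration by 2. Subscripts refer to this filtration from now on.

**Lemma 5.2.** *Let $Q\subseteq M$ be a closed subgroup, $Y=Q\backslash M$, and $X=Q\exp(\mathfrak n)\backslash M$. Then $\mathcal O(Y)$ is a polynomial ring over $\mathcal O(Y)_0=\mathcal O(X)$ in variables of degrees 1 and 2, filtered by weighted degree. The map $f\mapsto(\xi\mapsto\xi f)$ identifies $\mathcal O(Y)_2/\mathcal O(Y)_1^2$ with the sections of the subbundle of $X\times\mathfrak i^*$ annihilating the stabilisers.*

*Proof.* A section $\sigma$ of $M\to X$ identifies $Y$ with $Y_0\times X$, where $Y_0$ is the fibre over the base point. Over $x\in X$, the algebra $\mathfrak n$ acts on $Y_0$ through $\operatorname{Ad}\sigma(x)$, which preserves the weights. So it suffices to treat $Y_0$.

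Let $\mathfrak q=\operatorname{Lie}Q$. Choose complements $\mathfrak w_2$ to $\mathfrak q\cap\mathfrak i$ in $\mathfrak i$, and $\mathfrak w_1$ to $\mathfrak q\cap\mathfrak n+\mathfrak i$ in $\mathfrak n$. Use $\exp(w_1+w_2)$ as coordinates on $Y_0$. By Lemma 5.1, $\mathfrak i$ acts by the constant vector fields along $\mathfrak w_2$. An element of $\mathfrak n$ acts by a constant field plus a field along $\mathfrak w_2$ with coefficients linear in $w_1$. Both assertions follow. ∎

Identify $\mathfrak i^*$ with $\mathfrak k=\mathfrak d/\mathfrak n$, and write $N_0=\mathcal O(X)$. For $N$, the subbundle in Lemma 5.2 has fibre $\mathfrak b_x=(\mathfrak a_g+\mathfrak n)/\mathfrak n$ at the image $x$ of $g$. This is the stabiliser of $x$ in $\mathfrak k$. If $\mathfrak u$ denotes the image of $\mathfrak g$ in $\mathfrak k$, then $\mathfrak b_x+\mathfrak u=\mathfrak k$ and $\mathfrak k/\mathfrak u=(\mathfrak g\cap\mathfrak i)^*$.

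### 5.2. A weighted Poisson algebra

By (5.1), $t$ acts on $Z\otimes Z$ through the abelian Lie algebra $\mathfrak n/\mathfrak i$. So $\Phi$ acts trivially on $Z^{\otimes3}$, and the product $m\circ e^{t/4}$ makes $Z$ an algebra in $\mathcal C$. Form the braided tensor product algebra
$$E=N\otimes N\otimes Z,$$
and write $*$ for its product.

We have $x*y=\sum_kB_k(x,y)$, where $B_k$ has degree $k$ in $t$ and lowers the filtration by $2k$. The term $B_0$ is the commutative product. Let $\tau_{ij}(x,y)$ be obtained by applying $t$ to the $i$th factor of $x$ and the $j$th factor of $y$, and then multiplying. Then $B_1=\frac12\sum_{i>j}\tau_{ij}+\frac14\tau_{33}$. So $S:=E^G$, with its commutative product, is a Poisson algebra under
$$\{x,y\}=\tfrac12\sum_{i>j}(\tau_{ij}-\tau_{ji})(x,y).\tag{5.2}$$
Omitting the first factor gives a Poisson subalgebra $S'=(N\otimes Z)^G$.

**Proposition 5.3.** *The algebras $S$ and $S'$ are weighted Poisson algebras, with quantisations $(S,*)$ and $(S',*)$. They are solvable if $\mathfrak a$ is.*

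*Proof.* We treat $S$; for $S'$, omit the first factor throughout.

*The filtration.* Choose a basis $\xi_1,\dots,\xi_n$ of $\mathfrak g$ adapted to a flag of ideals through $\mathfrak g\cap\mathfrak i$ and $\mathfrak g\cap\mathfrak n$. Let $w_j\in\{2,1,0\}$ be the weight of $\xi_j$. There are elements $s_j\in E_{w_j}$ with $\xi_is_j=\delta_{ij}$ for $i\le j$:

- If $w_j=2$, take $s_j\in N_2$, using Lemma 5.2 and the surjectivity of $\mathfrak b_x\to\mathfrak k/\mathfrak u$.
- If $w_j=1$, take a suitable function on $\bar M$ which is affine along the cosets of $\exp(\mathfrak n/\mathfrak i)$.
- If $w_j=0$, take a coordinate function on $M/\exp\mathfrak n=G/(G\cap\exp\mathfrak n)$.

Successive Taylor expansion in the $s_j$ gives $E=S[s_1,\dots,s_n]$ as filtered algebras, with $s_j$ of degree $w_j$. By Lemma 5.2, $E$ is a weighted polynomial ring over $E_0$ in variables of degrees 1 and 2. Hence $S$ is weighted. Moreover,
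$$S_0\cong\mathcal O(X)\otimes\mathcal O(X)\otimes\Lambda,$$
and $E_0\otimes_{S_0}B$ is a direct summand of $E_2/E_1^2$.

*The quantisation.* Replace $t$ by $\hbar t$ and work modulo $\hbar^3$. Then $\Phi$ is unchanged by $\hbar\mapsto-\hbar$, so this substitution replaces the braiding by its inverse.

The composite of $*$ with $c_{E,E}^{-1}$ is the braided tensor product, for the inverse braiding, of the three factors with their products composed with $c^{-1}$. Composing with $c^{-1}$ fixes the product of $N$ and changes $me^{\hbar t/4}$ to $me^{-\hbar t/4}$. On invariants, $c^{-1}$ is the flip. Therefore
$$B_k(y,x)=(-1)^kB_k(x,y)\qquad(x,y\in S,\ k\le2).$$
For reasons of degree, the relations of Definition 3.1 now hold in $(S,*)$. The resulting map $U(S)\to(S,*)$ is an isomorphism, because the composite $\operatorname{gr}S\twoheadrightarrow\operatorname{gr}U(S)\to\operatorname{gr}S$ is the identity.

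*The isotropy.* For $x\in S_2$, the action of $\mathfrak i$ on the $i$th factor defines $\beta_i(x)\in E_0\otimes\mathfrak k$. We have $\beta_3=0$. At a point with first two coordinates $x_1,x_2\in X$, we have $\beta_i\in\mathfrak b_{x_i}$ for $i=1,2$. Invariance under $\mathfrak g\cap\mathfrak i$ gives $\beta_1+\beta_2\in E_0\otimes\mathfrak u$. By Lemma 5.2, $(\beta_1,\beta_2)$ is injective on each fibre of $B$.

Let a superscript $(j)$ denote action on the $j$th factor. By (5.1) and (5.2), for $x,y\in S_2$,
$$\{x,y\}\equiv D_xy-D_yx\pmod{E_1^2},\qquad 2D_x=\beta_2(x)^{(1)}-\beta_1(x)^{(2)}-(\beta_1+\beta_2)(x)^{(3)}.$$
The diagonal action of $\beta_1+\beta_2$ kills invariants. So we may instead take
$$D_x=(\beta_2+\tfrac12\beta_1)(x)^{(1)}+\tfrac12\beta_2(x)^{(2)}.$$
In the same way, $x$ acts on $S_0$ as $\beta_2(x)^{(1)}$.

Suppose that $x$ and $y$ represent isotropy elements at a field-valued point of the base. At that point $\beta_2(x),\beta_2(y)\in\mathfrak b_{x_1}$, so the vector fields $D_x$ and $D_y$ on $E_0$ vanish. Hence each $\beta_k(\{x,y\})$ is, at that point, a linear combination of brackets $[\beta_i(x),\beta_j(y)]$ in $\mathfrak b_{x_1}$. If $\mathfrak a$ is solvable, so is $\mathfrak b_{x_1}$. Induction along its derived series shows that the isotropy is solvable. ∎

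### 5.3. Tensor product decomposition

**Proposition 5.4.** *Multiplication gives isomorphisms*
$$\mathcal O(G)\otimes S'\cong S,\qquad H\otimes U(S')\cong U(S),$$
*of Poisson algebras and of algebras respectively.*

*Proof.* Let $E_{12}=N\otimes N\otimes1$ and $E_{23}=1\otimes N\otimes Z$. Compare the two maps $E_{23}\otimes E_{12}\to E$ given by $*$ and by $*\circ c$. Their braid diagrams differ only by a crossing of the two copies of the middle factor, just before these are multiplied. Since $N$ is commutative in $\mathcal C$, the maps agree.

On invariants $c$ is the flip, so $H=E_{12}^G$ commutes with $U(S')=E_{23}^G$. The terms of first order in $t$ show that these subalgebras also Poisson commute. On $E_{12}^G\cong\mathcal O(G)$, the bracket (5.2) is the Poisson structure of $G$, up to sign.

Evaluation of the middle factor at $1\in G$ identifies both $E_{12}^G\otimes E_{23}^G$ and $E^G$ with $N\otimes Z$, compatibly with the socle filtrations of §2.2. Commutative multiplication becomes the identity. The map given by $*$ differs from it by an operator lowering the socle filtration. Both are therefore bijective. ∎

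**Lemma 5.5.** *There is a set $\mathfrak c\subseteq S_1'$ of Poisson central elements such that $S'/(\mathfrak c)\cong\mathcal O(T)$, where $T$ is a unipotent group with a left invariant symplectic structure.*

*Proof.* Evaluation at $1\in G$ identifies $S'$ with $Z$. The bracket becomes that of the bivector $\rho=\frac12\sum e_a\wedge e^a$, acting through $\mathfrak d/\mathfrak i$. There $[t_{12},t_{23}]=0$, so $\rho$ satisfies the classical Yang–Baxter equation. Its support $\mathfrak t$ is therefore a subalgebra on which $\rho$ is nondegenerate.

Write $\xi=\xi_{\mathfrak g}+\xi_{\mathfrak a}$ for $\xi\in\mathfrak d$. Then $\mathfrak t$ consists of the images of the elements $\xi_{\mathfrak g}-\xi_{\mathfrak a}=2\xi_{\mathfrak g}-\xi$, for $\xi\in\mathfrak n$. So $\mathfrak t\subseteq\mathfrak m/\mathfrak i$. Put $T=\exp\mathfrak t\subseteq\bar M$.

The algebra $Z^T=\Lambda\otimes\mathcal O(\bar M/T)$ is Poisson central. By Lemma 5.2, with sides reversed, it is generated by $Z_1^T$. Let $\mathfrak c$ consist of the elements of $Z_1^T$ vanishing at the base point. Then $Z/(\mathfrak c)=\mathcal O(T)$.

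It remains to check that the invariant $\tilde y\in N\otimes Z_1$ corresponding to $y\in Z_1^T$ lies in $S_1'$. For $\xi\in\mathfrak n$, the value of $\xi^{(N)}\tilde y$ at $1\in G$ is $-\xi_{\mathfrak g}y=-\frac12\xi y$. By $G$-equivariance,
$$\xi^{(N)}\tilde y=-\tfrac12\xi^{(Z)}\tilde y\qquad(\xi\in\mathfrak n).$$
Since $\tilde y\in N\otimes Z_1$, it is killed by every product of weight greater than 1 acting on the two factors. So $\tilde y\in S_1'$. ∎

## 6. Prime and primitive ideals

In this section $H$ is solvable.

### 6.1. The prime spectrum

**Theorem 6.1.** *There is a homeomorphism $\kappa:\operatorname{PSpec}\mathcal O(G)\to\operatorname{Spec}H$, and every prime of $H$ is completely prime.*

*Proof.* The algebra $\mathcal O(T)$ has no proper nonzero Poisson ideal. By Theorem 4.5 applied to $S'$, exactly one prime of $U(S')$ contains $\mathfrak c$. It is maximal, and nilpotent modulo $(\mathfrak c)$. Let $\Sigma$ be the corresponding simple quotient. Since $\mathfrak c$ contains the maximal ideal of $\Lambda$, the algebra $\Sigma$ has countable dimension. So its centre is $\mathbb C$.

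Now apply Theorem 4.5 to $S$, and restrict to the primes containing $\mathfrak c$. By Proposition 5.4, this gives a homeomorphism
$$\operatorname{PSpec}\big(\mathcal O(G)\otimes\mathcal O(T)\big)\cong\operatorname{Spec}(H\otimes\Sigma).$$
A Poisson ideal on the left is stable under translation by $T$, and so is extended from $\mathcal O(G)$. An ideal on the right is extended from $H$, since $\Sigma$ is central simple. This gives $\kappa$.

For a prime $P$ of $H$, the ring $(H/P)\otimes\Sigma$ is a domain by Theorem 4.5(2). Hence so is $H/P$. ∎

### 6.2. The primitive spectrum

The tower argument in the next proof is of the kind used for $D$-groups in [BLM].

**Lemma 6.2.** *Each $\mathcal P(g)$ is locally closed in $\operatorname{PSpec}\mathcal O(G)$.*

*Proof.* Let $A=\mathcal O(G)/\mathcal P(g)$. The only $\mathfrak a$-invariant elements of $\operatorname{Frac}A$ are scalars [Oh].

Let $\Gamma$ be the normaliser of $\mathfrak a$ in $G$. Left translation by $\Gamma$ commutes with the action of $\mathfrak d$. A composition series of $\Gamma$ therefore gives
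$$\mathcal O(G)=\mathcal O(\Gamma\backslash G)[y_1,\dots,y_s],\qquad\mathfrak d\,y_j\subseteq\mathcal O(\Gamma\backslash G)[y_1,\dots,y_{j-1}].$$
Let $A_0\subseteq\cdots\subseteq A_s=A$ be the images of the rings in this tower.

Every nonzero $\mathfrak a$-stable ideal of $A_j$ meets $A_{j-1}$ nontrivially. This is clear if $y_j$ is algebraic over $A_{j-1}$. Otherwise, an ideal meeting $A_{j-1}$ trivially has a monic generator of positive degree in $\operatorname{Frac}(A_{j-1})[y_j]$. This generator is $\mathfrak a$-invariant, which is impossible.

The map $h\mapsto\mathfrak a_h$ embeds $\Gamma\backslash G$ as a locally closed subvariety of a Grassmannian of $\mathfrak d$, equivariantly for $\mathfrak d$. By Rosenlicht's theorem, the algebraic hull of $\operatorname{ad}\mathfrak a$ has a dense open orbit on the closure of $\operatorname{Spec}A_0$. Every proper stable closed subset of $\operatorname{Spec}A_0$ avoids this orbit. So some nonzero element of $A_0$ lies in every nonzero Poisson prime of $A$. ∎

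**Theorem 6.3.** *The map $g\mapsto\kappa(\mathcal P(g))$ induces a homeomorphism from the space of symplectic cores of $G$ onto $\operatorname{Prim}H$.*

*Proof.* The algebra $H$ is affine and noetherian over $\mathbb C$. So it satisfies the Nullstellensatz [MR, §9.1]: locally closed primes are primitive, and if $P$ is primitive then $\operatorname{Frac}(H/P)$ has centre $\mathbb C$. By Lemma 6.2 and Theorem 6.1, each $\kappa(\mathcal P(g))$ is primitive.

Conversely, let $P=\kappa(\mathfrak p)$ be primitive. The algebra $A=H/P$ is finitely presented. So $A=A_0\otimes_k\mathbb C$, for a countable algebraically closed field $k$ and a countable noetherian domain $A_0$. The centre of $\operatorname{Frac}A_0$ is $k$, so $\operatorname{Frac}(A_0)\otimes_k\mathbb C$ is simple. Hence every nonzero prime of $A$ contains a nonzero element of $A_0$.

Transporting this through $\kappa$, we obtain countably many proper closed subsets of the zero set of $\mathfrak p$, such that every proper irreducible Poisson subvariety lies in one of them. A point $g$ outside all of these has $\mathcal P(g)=\mathfrak p$.

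Finally, $g\mapsto\mathcal P(g)$ is continuous. By Lemma 6.2, the core of $g$ is dense in the zero set of $\mathcal P(g)$. So a closed union of cores $Y$ has the Poisson defining ideal $\bigcap_{g\in Y}\mathcal P(g)$. Thus $g\mapsto\mathcal P(g)$ is a quotient map onto its image. ∎

## 7. Special cases and examples

### 7.1. Iterated Hopf Ore extensions

An iterated Hopf Ore extension [BOZZ] is *of derivation type* if it has a chain of Hopf subalgebras $\mathbb C=H_0\subset\cdots\subset H_n=H$ with $H_{i+1}=H_i[X_{i+1};\partial_i]$. Such an algebra is connected of GK dimension $n$ [BOZZ].

**Corollary 7.1.** *Theorem 1.1 applies to every iterated Hopf Ore extension of derivation type. In particular, it applies to ${}_J\mathcal O(G)_J$ for every unipotent group $G$ and Hopf 2-cocycle $J$.*

*Proof.* Let $H_i^+$ be the augmentation ideal of $H_i$. The counit kills commutators, so $H_i^+H_{i+1}$ is a Hopf ideal with quotient $\mathbb C[X_{i+1}]$. By functoriality in Theorem 2.4, the dual Lie algebras fit into exact sequences
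$$0\to\mathfrak a_i\to\mathfrak a_{i+1}\to\mathbb C\to0.$$
So $\mathfrak a_n$ is solvable. The last sentence follows from [BG, Theorem 1.1(1)]. ∎

### 7.2. Differential operator rings

**Corollary 7.2.** *Let a finite dimensional solvable Lie algebra $\mathfrak h$ act by derivations on a commutative noetherian algebra $R$. Then*
$$\operatorname{Spec}\big(R\#U(\mathfrak h)\big)\cong\operatorname{PSpec}\big(R\otimes\operatorname{Sym}(\mathfrak h)\big).$$

*Proof.* Place $\mathfrak h$ in degree 2. The isotropy algebras are subalgebras of scalar extensions of $\mathfrak h$, so Theorem 3.7 applies. ∎

No local finiteness of the action is needed. For $\dim\mathfrak h=1$, compare Jordan [Jo].

### 7.3. Examples

**Example 7.3.** The double of a solvable $H$ need not be solvable, and the generators of degree 1 in §5 cannot always be avoided.

Let $\mathfrak s=\mathfrak{sl}_2$, with Borel subalgebra $\mathfrak b$ and opposite nilradical $\mathfrak u$. Let $V=\mathfrak s\oplus\mathbb C$, with a nondegenerate invariant symmetric form. Write $V=V_0\oplus V_1$, where $V_0$ and $V_1$ are Lagrangian and stable under $\mathfrak b$ and $\mathfrak u$ respectively. Form the double extension $\mathfrak d=\mathfrak s\oplus V\oplus\mathfrak s^*$, in which $[v,w](x)=(xv,w)$ for $v,w\in V$ and $x\in\mathfrak s$. Then
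$$\mathfrak a=\mathfrak b\oplus V_0\oplus\mathfrak b^\perp,\qquad\mathfrak g=\mathfrak u\oplus V_1\oplus\mathfrak u^\perp$$
are complementary Lagrangian subalgebras, with $\mathfrak a$ solvable and $\mathfrak g$ nilpotent. They define a solvable connected Hopf algebra of GK dimension 5. The only maximal isotropic ideal of $\mathfrak d$ is $\mathfrak s^*$, so $\mathfrak n/\mathfrak i=V\neq0$.

**Example 7.4.** Solvability cannot be omitted from Theorem 1.1. The algebra $U(\mathfrak{sl}_2)$ has infinitely many primes of height two. The Poisson spectrum of $\mathcal O(\mathfrak{sl}_2^*)$ has only one point of height two.
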